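\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\numax}{\nu_{\max}}

\title[A direct construction of the moduli of $\rho$-sheaves]{A direct construction of the moduli of principal $\rho$-sheaves and of their Gieseker-Harder-Narasimhan filtrations}
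\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $0$, and let $\rho$ be a faithful representation of a connected reductive group. G\'omez, Fernandez Herrero and Zamora proved that the stack of principal $\rho$-sheaves on $X$ has a $\Theta$-stratification whose semistable locus has proper good moduli spaces. From this they obtained Gieseker-Harder-Narasimhan filtrations. We give a short proof of these results. All the boundedness statements come from one identity for the slope filtration of the underlying sheaf, and specializations are controlled by saturating filtrations. The proof uses neither affine Grassmannians, nor Bruhat-Tits theory, nor a general existence theorem for $\Theta$-stratifications.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

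Let $k$ be a field of characteristic $0$. Let $X$ be a polarized smooth projective geometrically connected variety over $k$, and let $G$ be a connected reductive $k$-group. Over a curve, the moduli space of semistable $G$-bundles is due to Ramanathan \cite{Ram}.

In higher dimension a family of bundles can acquire singularities in the limit. One therefore chooses a faithful representation $\rho\colon G\hookrightarrow\prod_i\GL(V^i)$ and works with \emph{principal $\rho$-sheaves}. These are tuples of torsion-free sheaves, with a reduction of structure group to $G$ over the locus where they are locally free. Moduli spaces for such objects were first built with Geometric Invariant Theory (GIT). Schmitt \cite{Sch} and G\'omez-Langer-Schmitt-Sols \cite{GLSS} treated representations into a special linear group, and G\'omez-Sols \cite{GS} treated the adjoint representation.

G\'omez, Fernandez Herrero and Zamora \cite{GHZ} studied the whole stack $\Bun_\rho(X)$ of $\rho$-sheaves by means of a polynomial numerical invariant $\nu$, which we recall in Subsection \ref{ss:invariant}. The purpose of this article is to give a simpler proof of their two main theorems. The first is the following.

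\begin{theorem}\label{thm:one}
Let $\rho\colon G\hookrightarrow\prod_i\GL(V^i)$ be any faithful representation.
\begin{enumerate}[(a)]
\item The invariant $\nu$ induces a $\Theta$-stratification of $\Bun_\rho(X)$.
\item The existence part of the valuative criterion for properness holds for the semistable locus $\Bun_\rho(X)^{ss}$.
\item For each tuple $P^\bullet$ of Hilbert polynomials, $\Bun_\rho(X)^{ss,P^\bullet}$ has a proper good moduli space.
\end{enumerate}
\end{theorem}

The three parts are Theorems \ref{thm:strat}, \ref{thm:ssred} and \ref{thm:gms} below. For central $\rho$ this is \cite[Thm.~1]{GHZ}. For general $\rho$, the statement in \cite[Thm.~6.2]{GHZ} also fixes the degree of the $G$-bundle. Remark \ref{rem:degree} shows that this version is included in ours.

Each unstable $\rho$-sheaf thus has a canonical filtration, but the associated Levi sheaf may again be unstable. Iterating leads to the second result, \cite[Thm.~2]{GHZ}, which we prove in Section \ref{s:GHN}.

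\begin{theorem}\label{thm:two}
A $\rho$-sheaf over a field has exactly one Gieseker-Harder-Narasimhan (GHN) filtration. Relative GHN filtrations are represented by a locally closed stratification of $\Bun_\rho(X)$. For split $G$, the GHN filtration is induced on a big open subset by a multi-weighted parabolic reduction whose Levi sheaf is semistable.
\end{theorem}

Our proof of Theorem \ref{thm:one} has four steps.
\begin{enumerate}[(Step 1)]
\item We describe the reduction to $G$ by tensors. Compatibility with a filtration becomes a set of linear inequalities on the weights, which makes sense even if the graded pieces have torsion. Compatible filtrations then form projective schemes (Section \ref{s:sheaves}).
\item We show that the leading coefficient of $\nu$ is governed by the ordinary slope filtration of the sheaf, shifted by a central cocharacter. This bounds both the optimal filtrations and the semistable locus (Subsection \ref{ss:slope}).
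\item We observe that saturating a filtration increases $\nu$, so that an optimal filtration has no torsion in its graded pieces. This yields the stratification (Subsection \ref{ss:strat}), as well as $\Theta$-reductivity and S-completeness (Subsection \ref{ss:gms}).
\item We extend a $\rho$-sheaf over a discrete valuation ring by taking a barycenter in the cocharacter lattice (Subsection \ref{ss:complete}).
\end{enumerate}

\subsection{Direct approach vs.\ intrinsic GIT}

The proof in \cite{GHZ}, surveyed in \cite{GHZ2}, is the only earlier proof of these theorems known to us. It applies Halpern-Leistner's intrinsic GIT theorem \cite[Thm.~B]{HL}, whose hypotheses are verified by four separate arguments. Monotonicity uses the higher-dimensional affine Grassmannians of \cite{HHJ} and the asymptotic ampleness of their determinant line bundles. HN boundedness uses estimates at critical points in cones of dominant coweights. Boundedness of the semistable locus uses canonical parabolic reductions, a restriction theorem for principal bundles, and a theorem on extension of structure group. Completeness uses Bruhat-Tits theory and formal gluing.

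We use none of these tools, and we construct the stratification by hand. Apart from foundational material, our inputs are three textbook results on torsion-free sheaves and two general theorems of Alper, Halpern-Leistner and Heinloth \cite{AHH}, on which \cite{GHZ} relies as well. All five are stated in Subsection \ref{ss:quoted}. Characteristic $0$ is essential to our method, so we do not recover the appendix of \cite{GHZ} on positive characteristic.

The main shortcut is the identity \eqref{eq:key}, combined with the systematic use of unsaturated filtrations. The individual techniques have earlier sources. Encoding reductions by tensors is the starting point of \cite{Sch,GS}. The compatibility of the slope filtration with a $G$-structure is classical \cite{RR,AAB}. The convexity arguments go back to Kempf \cite{Kem}, and we use sums and scalar products of filtrations as in Cornut \cite{Cor}. The construction of strata from Quot schemes follows Nitsure \cite{Nit}. Lemma \ref{lem:graded} and the tangent space argument in Theorem \ref{thm:strat} are concrete forms of general arguments in \cite{HL}. Subsection \ref{ss:gms} adapts the method used for sheaves in \cite{AHH,ABBLT}, called the ``first approach'' in \cite{AH}. The iteration in Section \ref{s:GHN} is the one in \cite{GHZ}.

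\section{Preliminaries}

\subsection{Notation}

We write $X_S=X\times S$ and $d=\dim X$. We assume $d\geq1$, since for $d=0$ the stack is $BG$ and $\nu=0$. An open subset of $X_S$ is \emph{big} if its complement has codimension at least $2$ in every fiber. For a field $K\supset k$, the generic point of $X_K$ is denoted by $\eta$.

The Hilbert polynomial of a coherent sheaf $E$ on $X_K$ has the form
\[
P_E(n)=\rk(E)P_{\cO}(n)+\deg(E)\frac{n^{d-1}}{(d-1)!}+\text{lower order terms}.
\]
Polynomials are ordered by their values at $n\gg0$. The slope is $\mu=\deg/\rk$. The extreme slopes of the slope Harder-Narasimhan filtration are $\mu_{\max}$ and $\mu_{\min}$.

Set $H=\prod_i\GL(V^i)$, $V=\bigoplus_iV^i$, $r_i=\dim V^i$ and $r=\dim V$. We regard $G$ as a subgroup of $H$. A tuple of sheaves is written as a direct sum $F=\bigoplus_iF^i$. Filtrations, bases, lattices and endomorphisms are always required to respect this decomposition.

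Let $\Theta=[\Spec k[t]/\Gm]$, with $t$ of weight $-1$. For an algebraic stack $\cX$, let $\Filt(\cX)$ be the stack of maps $\Theta\to\cX$. A \emph{$\Theta$-stratum} is a union of connected components of $\Filt(\cX)$ on which evaluation at $1$ is a closed immersion into $\cX$. A \emph{$\Theta$-stratification} \cite{HL} is an increasing family of open substacks $\cX_{\leq c}$, indexed by a totally ordered set, together with a $\Theta$-stratum of each $\cX_{\leq c}$ whose complement is $\bigcup_{c'<c}\cX_{\leq c'}$. Every point must lie in $\cX_{\leq c}$ for a least $c$. The stratification is \emph{induced by $\nu$} if the unstable strata parametrize the filtrations maximizing $\nu$, and are indexed by the maximum.

Throughout, $R$ is a discrete valuation ring over $k$, with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. Consider the $\Gm$-schemes
\[
Y=\Spec R[t]\qquad\text{and}\qquad Y=\Spec R[s,t]/(st-\pi),
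\]
where $s$ has weight $1$. Each has one fixed closed point $0$. The stack $\cX$ is \emph{$\Theta$-reductive} (resp.\ \emph{S-complete}) if, for all $R$ and for the first (resp.\ second) $Y$, every map $[(Y\setminus0)/\Gm]\to\cX$ extends uniquely to $[Y/\Gm]$. Uniqueness is automatic if $\cX$ has affine diagonal.

\subsection{Results that we quote}\label{ss:quoted}

\begin{thm}[{\cite[Thm.~3.1.4, Lem.~1.7.9, Thm.~3.3.7]{HuL}}]\label{thm:sheaves}
The following hold for torsion-free sheaves on $X$ over algebraically closed extensions of $k$.
\begin{enumerate}[(a)]
\item A tensor product of slope semistable sheaves is slope semistable modulo torsion.
\item As $F$ ranges over a bounded family, its saturated subsheaves of slope at least a given constant form a bounded family.
\item The sheaves with a given Hilbert polynomial and with $\mu_{\max}$ at most a given constant form a bounded family.
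\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thm.~6.5, Thm.~A]{AHH}}]\label{thm:AHH}
Let $\cX$ be an algebraic stack of finite type over $k$ with affine diagonal.
\begin{enumerate}[(a)]
\item Suppose that $\cX$ has a $\Theta$-stratification with finitely many strata. Given $x\in\cX(R)$, there are an extension of discrete valuation rings $R\subset R'$ and a point $x'\in\cX(R')$ that agrees with $x$ generically and whose image lies in one stratum.
\item If $\cX$ is $\Theta$-reductive and S-complete, it has a separated good moduli space. This space is proper if, for every $R$, each $K$-point of $\cX$ extends to an $R$-point after an extension of $R$.
\end{enumerate}
\end{thm}

We freely use Quot schemes and the stack of coherent sheaves. We also use the following fact \cite[III, 7.7.8]{EGA}. If $S$ is noetherian and $A,B$ are coherent on $X_S$ with $B$ flat over $S$, then $T\mapsto\Hom(A_T,B_T)$ is represented by an affine $S$-scheme of finite type. In particular, the vanishing of a given map $A\to B$ is a closed condition on $S$.

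\section{Principal $\rho$-sheaves}\label{s:sheaves}

In this section we describe $\rho$-sheaves and their filtrations in terms of tensors.

\subsection{The moduli stack}

\begin{defn}[{cf.\ \cite[\S6]{GHZ}}]
A \emph{$\rho$-sheaf} over $S$ is a pair $x=(F,\sigma)$. Here $F=\bigoplus F^i$, each $F^i$ is an $S$-flat finitely presented sheaf on $X_S$ with torsion-free fibers of rank $r_i$, and $\sigma$ is a reduction to $G$ of the frame $H$-bundle of $F$ over the big open subset $U$ where $F$ is locally free. We denote the stack of $\rho$-sheaves by $\cM=\Bun_\rho(X)$.
\end{defn}

Call a representation of $H$ \emph{standard} if it is a finite direct sum of spaces $\Hom(V^{\otimes a},(\det V)^{\otimes b})$ with $a,b\geq0$. Their matrix coefficients span $k[H]$, and $H$ is linearly reductive. Hence every finite-dimensional representation embeds in a standard one.

Since $G$ is reductive, $H/G$ is affine. We may therefore fix an equivariant closed embedding $H/G\cong\Omega\subset W$ with $W$ standard. The ideal of $\Omega$ is generated by a finite-dimensional subrepresentation of $k[W]$. So $\Omega=\Phi^{-1}(0)$ as schemes, for an equivariant polynomial map $\Phi\colon W\to W'$ with $W'$ standard.

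Because $X$ is smooth, $F$ is a perfect complex. It has a determinant line bundle, compatible with base change. Sections of a line bundle extend uniquely from a big open subset \cite[IV, 19.9.8]{EGA}. A section over $U$ of the associated bundle with fiber $W$ is thus the same as a list of homomorphisms
\[
\varphi\colon F^{\otimes a}\longrightarrow(\det F)^{\otimes b}
\]
on all of $X_S$, one for each summand of $W$. A reduction $\sigma$ is such a list satisfying $\Phi(\sigma)=0$. This equation can be checked on any schematically dense open subset. We call the maps $\varphi$ the \emph{tensors} of $x$.

\begin{prop}\label{prop:affine}
The morphism $(F,\sigma)\mapsto F$ is affine and of finite type. Hence $\cM$ is algebraic and locally of finite type over $k$, and it has affine diagonal.
\end{prop}

\begin{proof}
Fix $F$ over a noetherian scheme $S$. The lists of homomorphisms attached to $W$ and to $W'$ are represented by two affine $S$-schemes of finite type. The map $\Phi$ induces a morphism between them, and the reductions form the preimage of the zero section.
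\end{proof}

\subsection{Filtrations of $\rho$-sheaves}

A \emph{filtration} of $F$ is a decreasing sequence of subsheaves $f=(F_m)_{m\in\mathbb Z}$, equal to $F$ for $m\ll0$ and to $0$ for $m\gg0$, whose quotients $\gr_mF=F_m/F_{m+1}$ are $S$-flat and finitely presented. Its \emph{type} is the list of Hilbert polynomials of the $\gr_mF^i$. The type is locally constant, and we work locally on $S$ so that it is constant. Put
\[
\tr f=\sum_mm\rk\gr_mF,\qquad\|f\|^2=\sum_mm^2\rk\gr_mF.
\]
We call $f$ \emph{saturated} if $\gr F$ has torsion-free fibers. We call it \emph{primitive} if the integers $m$ with $\gr_mF\neq0$ have greatest common divisor $1$.

\begin{defn}
A filtration $f$, saturated or not, is \emph{admissible} for $x=(F,\sigma)$ if every tensor of $x$ satisfies
\begin{equation}\label{eq:adm}
\varphi(F_{m_1}\otimes\dots\otimes F_{m_a})=0\qquad\text{whenever }m_1+\dots+m_a>b\tr f.
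\end{equation}
\end{defn}

Over a field, \eqref{eq:adm} can be checked at $\eta$. Choose a basis $e_1,\dots,e_r$ of $F_\eta$ that \emph{splits} $f$ with weights $w_1,\dots,w_r$. This means that $F_{m,\eta}$ is spanned by the $e_j$ with $w_j\geq m$. Give the coordinate $\varphi(e_{j_1}\otimes\dots\otimes e_{j_a})$ of $\sigma$ the weight
\begin{equation}\label{eq:weight}
b(w_1+\dots+w_r)-(w_{j_1}+\dots+w_{j_a}).
\end{equation}
Then \emph{$f$ is admissible if and only if all nonzero coordinates of $\sigma$ have weight $\geq0$}. These are linear inequalities in $w$, taken from a finite list that depends only on $W$.

\begin{lemma}\label{lem:rees}
Let $x=(F,\sigma)$ be a $\rho$-sheaf over a noetherian scheme $S$.
\begin{enumerate}[(a)]
\item The admissible filtrations of type $\tau$ are represented by a projective $S$-scheme $\Fl_\tau(x)$.
\item A filtration is admissible if and only if the tensors of $x$ extend across $t=0$ on its Rees sheaf $\bigoplus_mF_mt^{-m}\subset F[t^{\pm1}]$.
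\item Maps $\Theta\times S\to\cM$ with value $x$ at $1$ correspond to saturated admissible filtrations $f$. The value at $0$ is $\gr_fx=(\gr F,\sigma_0)$, where $\sigma_0$ is the weight zero part of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a product of Quot schemes of the $F^i$, the inclusions $F_{m+1}\subset F_m$ and the conditions \eqref{eq:adm} express the vanishing of maps into flat sheaves. So they are closed conditions.

(b) The Rees sheaf is an iterated extension of the sheaves $t^{-m}(\gr_mF)[t]$. Its determinant is therefore $t^{-\tr f}(\det F)[t]$. Thus $\varphi$ extends if and only if
\[
t^{-(m_1+\dots+m_a)}\varphi(F_{m_1}\otimes\dots\otimes F_{m_a})\subset t^{-b\tr f}(\det F)^{\otimes b}[t]
\]
for all $m_1,\dots,m_a$. This is \eqref{eq:adm}. Only the part of weight zero survives at $t=0$.

(c) The Rees construction identifies saturated filtrations with $\Gm$-equivariant flat families of torsion-free sheaves over $\mathbb A^1_S$. Now apply (b). The extended tensors satisfy $\Phi=0$ because they do so where $t\neq0$.
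\end{proof}

\section{$\Theta$-stratification on $\Bun_\rho(X)$}

In this section we construct the optimal filtrations and show that they form $\Theta$-strata. Unless a base is mentioned, $x=(F,\sigma)$ is a $\rho$-sheaf over an algebraically closed field.

\subsection{The numerical invariant}\label{ss:invariant}

For a filtration $f$, define
\begin{equation}\label{eq:ell}
\ell(f)=\sum_{i,m}m\Bigl(P_{\gr_mF^i}-\frac{\rk\gr_mF^i}{r_i}P_{F^i}\Bigr)=\sum_{i,m}\Bigl(P_{F^i_m}-\frac{\rk F^i_m}{r_i}P_{F^i}\Bigr).
\end{equation}
The two expressions agree by summation by parts. This is a polynomial of degree less than $d$ that depends only on the type of $f$. If $\|f\|\neq0$, set
\[
\nu(f)=\ell(f)/\|f\|.
\]
On saturated admissible filtrations this is the invariant of \cite[\S4.1, \S6.1]{GHZ}, up to a positive constant factor. We call $x$ \emph{semistable} if $\ell(f)\leq0$ for all such filtrations, and \emph{unstable} otherwise.

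Any two filtrations $f,g$ are split by a common basis of $F_\eta$. We write $\langle f,g\rangle$ for the Euclidean scalar product of their weight vectors. It equals $\sum mm'\rk(\gr^g_{m'}\gr^f_mF)$, so it does not depend on the basis.

\begin{lemma}\label{lem:ops}
Let $f=(F_m)$ and $g=(F'_m)$ be admissible filtrations.
\begin{enumerate}[(a)]
\item The saturation $\bar f$ of $f$ is admissible, and $\|\bar f\|=\|f\|$. We have $\ell(\bar f)\geq\ell(f)$, with equality only if $\bar f=f$.
\item The filtration $f+g$ with steps $\sum_{j+j'=m}F_j\cap F'_{j'}$ is admissible, and $\ell(f+g)=\ell(f)+\ell(g)$. In a common splitting basis, its weight vector is the sum of those of $f$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Saturation changes nothing at $\eta$. By \eqref{eq:ell}, $\ell(\bar f)-\ell(f)=\sum_mP_{\bar F_m/F_m}$.

(b) The assertion about weights is clear. It gives admissibility, because \eqref{eq:weight} is linear. Put
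\[
B_{j,j'}=(F_j\cap F'_{j'})/(F_{j+1}\cap F'_{j'}+F_j\cap F'_{j'+1}).
\]
For fixed $j$ these are the graded pieces of a filtration of $\gr^f_jF$, and for fixed $j'$ they are those of a filtration of $\gr^g_{j'}F$. There are natural surjections $\bigoplus_{j+j'=m}B_{j,j'}\to\gr^{f+g}_mF$. After summing over $m$, both sides have Hilbert polynomial $P_F$. The surjections are therefore isomorphisms, and additivity follows from \eqref{eq:ell}.
\end{proof}

\subsection{The slope filtration}\label{ss:slope}

The coefficient of $n^{d-1}/(d-1)!$ in $\ell(f)$ is
\begin{equation}\label{eq:top}
\ell^\mu(f)=\sum_mm\deg\gr_mF-\sum_{i,m}m\,\mu(F^i)\rk\gr_mF^i.
\end{equation}
The next proposition supplies all the boundedness that we need.

\begin{prop}\label{prop:slope}
There is a real number $\beta=\beta(x)\geq0$ with the following properties.
\begin{enumerate}[(a)]
\item Every saturated admissible $f$ satisfies $\ell^\mu(f)\leq\beta\|f\|$. If equality holds, then every nonzero $F^i_m$ has slope at least $\mu_{\min}(F)$.
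\item If $\beta>0$, then equality holds for some such $f$ with $\|f\|\neq0$.
\item $\mu_{\max}(F)\leq\beta+\bigl(\sum_ir_i\,\mu(F^i)^2\bigr)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We write each of the two sums in \eqref{eq:top} in terms of a scalar product with $f$. The auxiliary filtrations have rational weights, which can be made integral by scaling.

\emph{The first sum.} Let $h$ be the slope Harder-Narasimhan filtration of $F$, indexed so that $\gr^h_\gamma F$ has slope $\gamma$. Then $\tr h=\deg F$. We claim that $h$ is admissible. Otherwise choose slopes $\gamma_1,\dots,\gamma_a$ violating \eqref{eq:adm} for some $\varphi$, with the largest possible sum. Then $\varphi$ induces a nonzero map
\[
\gr^h_{\gamma_1}F\otimes\dots\otimes\gr^h_{\gamma_a}F\longrightarrow(\det F)^{\otimes b}.
\]
By Theorem \ref{thm:sheaves}(a), the source modulo torsion is semistable of slope $\sum\gamma_j>b\deg F$. This is impossible.

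For a subsheaf $E\subset F$, equipped with the filtration induced by $h$, put
\[
\delta(E)=\sum_\gamma\bigl(\gamma\rk\gr^h_\gamma E-\deg\gr^h_\gamma E\bigr).
\]
Each term is nonnegative, because $\gr^h_\gamma E\subset\gr^h_\gamma F$. If $E\neq0$ and $\delta(E)=0$, then $\mu(E)\geq\mu_{\min}(F)$. Since $\delta(F)=0$, summation by parts shows that the first sum in \eqref{eq:top} equals $\langle h,f\rangle-\sum_{i,m}\delta(F^i_m)$.

\emph{The second sum.} We view cocharacters of $G$ as endomorphisms of $V$ by differentiating. On the rational cocharacters of a maximal torus, the trace form of $V$ is positive definite and Weyl invariant. So there is a unique rational cocharacter $z$ of this torus such that
\begin{equation}\label{eq:z}
\tr(z\lambda\,|\,V)=\sum_i\mu(F^i)\tr(\lambda\,|\,V^i)
\end{equation}
for all its cocharacters $\lambda$. The right side is Weyl invariant, so $z$ is Weyl invariant, hence central. By conjugation, \eqref{eq:z} holds for all cocharacters of $G$, over any field extension. Taking $\lambda=z$ and using the Cauchy-Schwarz inequality gives $\|z\|^2\leq\sum_ir_i\,\mu(F^i)^2$.

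The center of $G$ acts by automorphisms on every $G$-bundle. Thus $z$ defines a grading $F|_U=\bigoplus_\alpha F^{(\alpha)}$ in which $\sigma$ has weight zero. It also acts on the $G$-bundle given by the Rees construction of any saturated admissible $f$. Hence $f$ is compatible with this grading, and in particular so is $h$. Trivialize the $G$-bundle of $\gr_fx$ at a geometric generic point of $X$. The grading of $\gr_fx$ then becomes a cocharacter $\lambda$ of $G$. For this $\lambda$, equation \eqref{eq:z} says that the second sum in \eqref{eq:top} equals $\langle z,f\rangle$.

\emph{Conclusion.} Let $h-z$ be the saturated filtration obtained from $h$ by lowering the weights on $F^{(\alpha)}$ by $\alpha$. It is admissible, because $h$ is admissible and $\sigma$ has $z$-weight zero. We can split $h$ and $f$ simultaneously in each $F^{(\alpha)}_\eta$, and we obtain
\begin{equation}\label{eq:key}
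\ell^\mu(f)=\langle h-z,f\rangle-\sum_{i,m}\delta(F^i_m).
\end{equation}
Set $\beta=\|h-z\|$. Part (a) follows from the Cauchy-Schwarz inequality. If $E$ is a step of $h-z$, then over $U$ the sheaf $\gr^h_\gamma E$ is a direct summand of the semistable sheaf $\gr^h_\gamma F$. It is therefore zero or of slope $\gamma$, and $\delta(E)=0$. So a positive multiple of $h-z$ gives (b). Finally, $\mu_{\max}(F)\leq\|h\|\leq\beta+\|z\|$, which gives (c).
\end{proof}

\subsection{Leading term filtrations}

\begin{prop}\label{prop:optimal}
If $x$ is unstable, then $\nu$ attains a maximum on its saturated admissible filtrations, and exactly one maximizer is primitive. As $x$ ranges over the geometric fibers of a family over a $k$-scheme of finite type, these primitive maximizers have only finitely many types.
\end{prop}

\begin{proof}
Call a saturated admissible filtration \emph{tight} if it gives equality in Proposition \ref{prop:slope}(a). The other filtrations can be ignored. Indeed, they have $\ell<0$ if $\beta=0$, and they are beaten by a tight filtration if $\beta>0$. In a family of finite type, $\mu_{\min}$ is bounded below. By Theorem \ref{thm:sheaves}(b), the steps $F^i_m$ of tight filtrations have only finitely many Hilbert polynomials.

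Take the chain $0\subsetneq E_1\subsetneq\dots\subsetneq E_p=F$ underlying a tight filtration. Let the weights $w_1\geq\dots\geq w_p$ of its quotients vary. Admissibility cuts out a rational polyhedral cone $C\subset\mathbb R^p$. The squared norm is a positive definite rational quadratic form, and the coefficients of $\ell$ are rational linear forms. By \eqref{eq:weight} and the previous paragraph, there are only finitely many possibilities for $C$ and for the polynomials $P_{E^i_j}$ over the whole family. So existence and finiteness follow once we show that $\nu$ attains its maximum on $C\setminus0$ at a rational point, provided that $\ell$ is positive somewhere on $C$.

If the highest coefficient of $\ell$ is nonpositive on $C$, pass to the face where it vanishes and consider the next coefficient. This discards only points where $\ell<0$. Eventually we reach a coefficient $\langle v,-\rangle$, with $v$ rational, that is positive somewhere on the remaining cone. Let $v_0$ be the point of that cone nearest to $v$. It is the orthogonal projection of $v$ onto the span of a face, so it is rational. On the cone we have
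\[
\langle v,w\rangle\leq\langle v_0,w\rangle\leq\|v_0\|\,\|w\|.
\]
Hence $v_0\neq0$, and both inequalities are equalities exactly on the ray through $v_0$. This ray maximizes $\nu$.

For uniqueness, let $f$ and $g$ be primitive maximizers, with value $c>0$. Lemma \ref{lem:ops} gives
\[
c\,(\|f\|+\|g\|)=\ell(f+g)\leq\ell(\overline{f+g})\leq c\,\|f+g\|.
\]
So the weight vectors of $f$ and $g$ are positively proportional. Being primitive, they are equal. Being saturated, $f$ and $g$ are equal.
\end{proof}

As in \cite{GHZ}, we call this maximizer the \emph{leading term filtration} of $x$. Let $\numax(x)$ be the maximum, and set $\numax(x)=0$ if $x$ is semistable. By Lemma \ref{lem:ops}(a),
\begin{equation}\label{eq:bound}
\ell(f)\leq\numax(x)\,\|f\|\qquad\text{for every admissible $f$, saturated or not.}
\end{equation}

\begin{lemma}\label{lem:graded}
If an admissible filtration $f$ gives equality in \eqref{eq:bound}, then $f$ is saturated and $\numax(\gr_fx)\leq\numax(x)$.
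\end{lemma}

\begin{proof}
If $f$ were not saturated, then $\bar f$ would violate \eqref{eq:bound}. Put $c=\numax(x)$. We may assume that $\gr_fx$ is unstable. Its leading term filtration $g$ is unique, hence invariant under the automorphisms $\Gm$ of $\gr_fx$. So the steps of $g$ are graded subsheaves.

Taking preimages gives a chain in $F$ with quotients $\gr^g_{m'}\gr^f_mF$. For $N\gg0$, assigning the weight $Nm+m'$ to this quotient defines a filtration $f_N$. In a basis adapted to the chain, a nonzero coordinate of $\sigma$ has either positive $f$-weight, or $f$-weight zero and nonnegative $g$-weight. Thus $f_N$ is admissible for $N\gg0$, and
\[
N\ell(f)+\ell(g)=\ell(f_N)\leq c\,\|f_N\|\leq Nc\,\|f\|+c\,\|g\|.
\]
Since $\ell(f)=c\|f\|$, we conclude that $\nu(g)\leq c$.
\end{proof}

\subsection{The stratification}\label{ss:strat}

Let $c\geq0$ range over the real polynomials of degree less than $d$.

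\begin{thm}\label{thm:strat}
The loci $\cM_{\leq c}=\{\numax\leq c\}$ are open, and they form a $\Theta$-stratification of $\cM$. For $c>0$, the stratum $\mathfrak S_c$ parametrizes the leading term filtrations with $\nu=c$.
\end{thm}

\begin{proof}
Let $x$ be a family over a scheme $S$ of finite type. Consider the finitely many types $\tau$ given by Proposition \ref{prop:optimal}. By \eqref{eq:bound}, a geometric point of $S$ has $\numax>c$ if and only if it lies in the image of $\Fl_\tau(x)$ for one of these types with $\nu(\tau)>c$. These images are closed, so $\cM_{\leq c}$ is open.

Let $\mathfrak S_0$ consist of the trivial filtrations of semistable points. For $c>0$, let $\mathfrak S_c\subset\Filt(\cM_{\leq c})$ consist of the primitive filtrations with $\nu=c$. It is open and closed, since the type is locally constant.

Suppose now that $S$ maps to $\cM_{\leq c}$. If $\tau$ is a primitive type with $\nu(\tau)=c$, then every geometric point of $\Fl_\tau(x)$ gives equality in \eqref{eq:bound}. By Lemma \ref{lem:graded} it is saturated, and its associated graded lies in $\cM_{\leq c}$. Therefore
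\[
\mathfrak S_c\times_{\cM_{\leq c}}S=\coprod_{\tau\text{ primitive},\ \nu(\tau)=c}\Fl_\tau(x).
\]
By Proposition \ref{prop:optimal}, only finitely many terms are nonempty, the map to $S$ is injective on geometric points, and its image is $\{\numax=c\}$. This map is proper. To show that it is a closed immersion, it remains to see that its geometric fibers have no nonzero tangent vectors.

Let $x$ be a geometric point with leading term filtration $f$, and suppose that $\Fl_\tau(x)$ has a nonzero tangent vector at $f$. It is given by homomorphisms $\phi_m\colon F_m\to F/F_m$. At $\eta$, the deformed filtration is $(1+\varepsilon v)f$ for an endomorphism $v$ of $F_\eta$ that induces the $\phi_m$. The sheaves $F/F_m$ are torsion-free, so $v$ does not preserve $f$. Let $e>0$ be the least integer such that $vF_{m,\eta}\subset F_{m-e,\eta}$ for all $m$. Since $f$ is saturated, $\phi_m$ induces a map $\gr_mF\to\gr_{m-e}F$ on all of $X$. Together these maps form a nonzero endomorphism $u$ of $\gr F$ of degree $-e$.

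Admissibility of the deformation means that $v\cdot\sigma$ has weights $\geq0$, where $v$ acts through the Lie algebra of $H$. The part of $v\cdot\sigma$ of weight $-e$ is $u\cdot\sigma_0$. Hence $u\cdot\sigma_0=0$, and $\exp(u)$ is an automorphism of $\gr_fx$. It does not preserve the filtration $(\bigoplus_{j\geq m}\gr_jF)_m$, because $\exp(u)-1$ is nonzero and lowers degrees. But that filtration has the same type as $f$, so by Lemma \ref{lem:graded} it is the leading term filtration of $\gr_fx$. This contradicts uniqueness.
\end{proof}

\begin{coroll}\label{cor:bounded}
For all $P^\bullet$ and $c$, the stack $\cM^{P^\bullet}_{\leq c}$ is of finite type and meets finitely many strata. In particular, $\cM^{ss,P^\bullet}=\cM^{P^\bullet}_{\leq0}$ is of finite type.
\end{coroll}

\begin{proof}
By Proposition \ref{prop:slope}(b), $\beta$ is at most the coefficient of $n^{d-1}/(d-1)!$ in $c$. Proposition \ref{prop:slope}(c) then bounds $\mu_{\max}(F)$. Now apply Theorem \ref{thm:sheaves}(c), Proposition \ref{prop:affine} and Proposition \ref{prop:optimal}.
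\end{proof}

\section{Moduli space for the semistable locus}

\subsection{Completeness and semistable reduction}\label{ss:complete}

The following lemma is known; see \cite{Flo} and \cite[\S5.1]{GHZ}. Reduction to the normalizer of a torus is a standard device for such questions, used for example in \cite{CGP}.

\begin{lemma}\label{lem:torsor}
Let $L\supset k$ be a field over which $G$ splits. Every $G$-torsor over $L(\!(\pi)\!)$ extends to $L[\![\pi]\!]$ after $\pi$ is replaced by a suitable root.
\end{lemma}

\begin{proof}
Let $T\subset G_L$ be a split maximal torus, with normalizer $N$. The automorphism group of the torsor has a maximal torus defined over $L(\!(\pi)\!)$ \cite[Thm.~18.2]{Bor}. Equivalently, the torsor reduces to $N$. Every finite extension of $L(\!(\pi)\!)$ embeds in some $L'(\!(\pi^{1/m})\!)$, with $L'/L$ finite Galois. After extracting a root of $\pi$, the torsor is thus given by a cocycle $(n_\gamma)$ of $\Gamma=\operatorname{Gal}(L'/L)$ with values in $N(L'(\!(\pi)\!))$.

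The map $\lambda\mapsto\lambda(\pi)$ identifies the cocharacter lattice of $T$ with
\[
N(L'(\!(\pi)\!))/N(L'[\![\pi]\!]).
\]
The twisted action $\gamma*y=n_\gamma\gamma(y)$ of $\Gamma$ on this set is by affine maps $\lambda\mapsto w_\gamma\lambda+\lambda_\gamma$, with $w_\gamma$ in the Weyl group. Replacing $\pi$ by $\pi^{1/|\Gamma|}$ multiplies each $\lambda_\gamma$ by $|\Gamma|$. The barycenter of the orbit of $0$ is then a lattice point $\lambda$, and it is fixed by $\Gamma$. So the equivalent cocycle $\lambda(\pi)^{-1}n_\gamma\lambda(\pi)$ takes values in $N(L'[\![\pi]\!])$. It defines the extension by Galois descent.
\end{proof}

\begin{prop}\label{prop:complete}
Every $\rho$-sheaf $(F,\sigma)$ over $K$ extends to a $\rho$-sheaf over $R$, after an extension of $R$. The extension can be taken finite if $R$ is complete.
\end{prop}

\begin{proof}
After completing $R$ and making a finite extension, we may assume that $R=\kappa[\![\pi]\!]$ and that $G_\kappa$ is split. Let $A$ be the local ring of $X_R$ at the generic point $\xi$ of the special fiber. Its completion is $\widehat A=\kappa(X)[\![\pi]\!]$. By Lemma \ref{lem:torsor}, after extracting a root of $\pi$, the vector space $F_\eta\otimes_A\widehat A$ has a basis in which the coordinates of $\sigma$ lie in $\widehat A$. The span of this basis is the completion of an $A$-lattice $\Lambda\subset F_\eta$. In a basis of $\Lambda$, the coordinates of $\sigma$ lie in $\widehat A\cap\operatorname{Frac}A=A$.

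We now follow Langton \cite[Prop.~6]{Lan}. Let $j\colon X_K\to X_R$ be the inclusion, and let $\widetilde F\subset j_*F$ be the quasicoherent subsheaf of sections whose germ at $\xi$ lies in $\Lambda$. Choose any coherent extension $F'\subset j_*F$ of $F$ with $F'_\xi\supset\Lambda$. Sections of $\widetilde F$ lie in $F'$ at all points of codimension $1$. So $\widetilde F\subset(F')^{\vee\vee}$, and $\widetilde F$ is coherent. It is $R$-flat, and its special fiber is torsion-free because it embeds in $\Lambda/\pi\Lambda$.

Each tensor is a rational section of the reflexive sheaf $\mathcal Hom(\widetilde F^{\otimes a},(\det\widetilde F)^{\otimes b})$. It is regular on $X_K$ and at $\xi$, hence everywhere. The equation $\Phi(\sigma)=0$ persists by density.
\end{proof}

\begin{thm}\label{thm:ssred}
Every semistable $\rho$-sheaf over $K$ extends to a family of semistable $\rho$-sheaves over $R$, after an extension of $R$.
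\end{thm}

\begin{proof}
The family given by Proposition \ref{prop:complete} lies in some $\cM^{P^\bullet}_{\leq c}$. By Corollary \ref{cor:bounded}, Theorem \ref{thm:AHH}(a) applies to this stack. It gives a family lying in the stratum of the generic point, which is the semistable one.
\end{proof}

\subsection{The good moduli space}\label{ss:gms}

We use the following special case of Lemma \ref{lem:graded}.
\begin{itemize}
\item[$(*)$] If $x$ is semistable and $f$ is admissible with $\ell(f)=0$, then $f$ is saturated and $\gr_fx$ is semistable.
\end{itemize}

\begin{prop}\label{prop:filling}
The stack $\cM^{ss,P^\bullet}$ is $\Theta$-reductive and S-complete.
\end{prop}

\begin{proof}
\emph{$\Theta$-reductivity.} We are given a semistable family $x$ over $R$ and a saturated admissible filtration $f$ of $x_K$ such that $\gr_fx_K$ is semistable. The grading of $\gr_fx_K$ and its opposite define two admissible filtrations, with $\ell=\pm\ell(f)$. Hence $\ell(f)=0$. Since $\Fl_\tau(x)$ is proper, $f$ extends to an admissible filtration over $R$. By $(*)$, its special fiber is saturated and has semistable associated graded. Lemma \ref{lem:rees}(c) gives the required extension.

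\emph{S-completeness.} We are given two semistable families over $R$ with the same generic fiber $(F_K,\sigma)$. View their sheaves $F$ and $F'$ inside $j_*F_K$. Put $s=\pi t^{-1}$ and
\[
E_m=F\cap\pi^mF',\qquad\cE=\bigoplus_mE_mt^{-m}=\bigoplus_m(F'\cap\pi^mF)s^{-m}.
\]
We have $E_m=F$ for $m\ll0$ and $E_m=\pi^mF'$ for $m\gg0$. So $\cE$ is a $\Gm$-equivariant coherent sheaf on $X_Y$, where $Y=\Spec R[s,t]/(st-\pi)$. It restricts to the given family over $Y\setminus0$.

Since $\pi E_{m-1}=E_m\cap\pi F$, the quotient $\cE/s\cE$ is the Rees sheaf of the filtration $f$ of $F_\kappa$ by the images of the $E_m$. In particular $s,t$ is a regular sequence on $\cE$, so $\cE$ is flat over $Y$. By symmetry, $\cE/t\cE$ is the Rees sheaf of a filtration $f'$ of $F'_\kappa$. Both filtrations have associated graded $\cE/(s,t)\cE$, with opposite weights. Therefore $\ell(f)+\ell(f')=0$.

The fiber over $0$ has codimension $2$ in the regular scheme $X_Y$. So the tensors extend equivariantly to maps $\cE^{\otimes a}\to(\det\cE)^{\otimes b}$, and $\Phi(\sigma)=0$ still holds. Restricting to the two axes, we see from Lemma \ref{lem:rees}(b) that $f$ and $f'$ are admissible. Semistability and \eqref{eq:bound} give $\ell(f)\leq0$ and $\ell(f')\leq0$, so both vanish. By $(*)$, the fiber of $(\cE,\sigma)$ over $0$ is a semistable $\rho$-sheaf.
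\end{proof}

\begin{thm}\label{thm:gms}
The stack $\cM^{ss,P^\bullet}$ has a proper good moduli space.
\end{thm}

\begin{proof}
The hypotheses of Theorem \ref{thm:AHH}(b) hold by Proposition \ref{prop:affine}, Corollary \ref{cor:bounded}, Proposition \ref{prop:filling} and Theorem \ref{thm:ssred}.
\end{proof}

A good moduli space morphism is universally closed \cite[Thm.~4.16]{Alp}. So $\cM^{ss,P^\bullet}$ is universally closed over $k$, and the existence part of the valuative criterion also holds for valuation rings that are not discrete. This completes the proof of Theorem \ref{thm:one}.

\begin{remark}\label{rem:degree}
The \emph{degree} $\vartheta$ of a $\rho$-sheaf records the degrees of the line bundles associated with the characters of $G$ \cite[\S5.2]{GHZ}. On the semistable locus it is determined by $P^\bullet$.

To see this, work over an algebraically closed field. Let $\zeta$ be a central cocharacter of $G$ with weight spaces $V_m$, and let $\chi_\zeta$ be the character $\bigotimes_m(\det V_m)^{\otimes m}$. The gradings of $F|_U$ by $\zeta$ and $-\zeta$ define admissible filtrations with opposite values of $\ell^\mu$. Semistability forces both values to vanish. By \eqref{eq:top}, the line bundle associated with $\chi_\zeta$ then has degree $\sum_i\mu(F^i)\tr(\zeta\,|\,V^i)$. The $\chi_\zeta$ span the rational characters of $G$, because the trace form is positive definite. Hence each stack $\cM^{ss,P^\bullet}_\vartheta$ of \cite[Thm.~6.2]{GHZ} is either empty or equal to $\cM^{ss,P^\bullet}$.
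\end{remark}

\section{Gieseker-Harder-Narasimhan filtrations}\label{s:GHN}

In this section we translate admissible filtrations into parabolic reductions, and then iterate Theorem \ref{thm:strat} as in \cite[\S7]{GHZ}.

\subsection{Parabolic reductions}

A cocharacter $\lambda$ of $G$ determines a parabolic subgroup $P_\lambda$ with Levi subgroup $L_\lambda$. It also determines a faithful representation $\rho_\lambda\colon L_\lambda\to\prod_{i,m}\GL(V^i_m)$ on its weight spaces. The next lemma is a form of \cite[Lem.~1.13]{Hei}.

\begin{lemma}\label{lem:parabolic}
Suppose that $G$ is split. Let $f$ be a saturated admissible filtration of a $\rho$-sheaf $x$ over a connected scheme $S$. On the big open subset $U$ where $\gr F$ is locally free, $f$ is induced by a cocharacter $\lambda$ and a reduction of the $G$-bundle to $P_\lambda$. The associated $L_\lambda$-bundle makes the tuple $(\gr_mF^i)_{i,m}$ into a $\rho_\lambda$-sheaf, with tensors $\sigma_0$.
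\end{lemma}

\begin{proof}
Choose a cocharacter $\lambda_0$ of $H$ with the same weights as $f$. Let $Q\subset H$ be its parabolic subgroup, and put $\Omega^+=\Omega\cap W_{\geq0}$. The pair $(f,\sigma)$ defines a map $U\to[\Omega^+/Q]$.

We first work over $\bar k$. At a point $y\in\Omega$ fixed by $\lambda_0$, the tangent space of $\Omega^+$ is
\[
(\operatorname{Lie}H\cdot y)\cap W_{\geq0}=\operatorname{Lie}Q\cdot y.
\]
So the orbit $Qy$ is an open subscheme of $\Omega^+$. Every point of $\Omega^+$ flows to a fixed point under $\lambda_0$. These orbits therefore cover $\Omega^+$, and they are its connected components.

Write $y=\gamma G$ with $\gamma\in H$. Then $\lambda=\gamma^{-1}\lambda_0\gamma$ is a cocharacter of $G$, and the stabilizer of $y$ in $Q$ is $\gamma P_\lambda\gamma^{-1}$. Since $G$ is split, multiplying $\gamma$ on the right by an element of $G$ makes $\lambda$ defined over $k$. Then $\lambda$ and $\lambda_0$ are conjugate under $H(k)$. So we can also take $\gamma\in H(k)$ without changing the orbit $Qy$.

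Thus $[\Omega^+/Q]$ is a disjoint union of stacks $BP_\lambda$, and the connected scheme $U$ maps to one of them. Taking weight zero parts maps $Qy$ onto the closed subvariety $Qy\cap W_0$, which is the orbit of $y$ under the centralizer of $\lambda_0$. On stabilizers this map is the projection $P_\lambda\to L_\lambda$. This proves the last assertion.
\end{proof}

We call this $\rho_\lambda$-sheaf the \emph{Levi sheaf} of $f$. Its admissible filtrations are the admissible filtrations of $\gr_fx$ by graded subsheaves. Its invariant $\nu$ is computed from the finer tuple $(\gr_mF^i)_{i,m}$. Neither description involves $\lambda$, so both make sense when $G$ is not split.

\subsection{The GHN filtration in families}

\begin{defn}[{cf.\ \cite[\S7]{GHZ}}]
Let $x_0$ be a $\rho$-sheaf over $S$. A \emph{multi-weighted filtration} is, locally on $S$, a sequence $(f_1,\dots,f_q)$ with $q\geq0$, where $f_j$ is a saturated admissible filtration of $x_{j-1}$ and $x_j$ is its Levi sheaf. It is a \emph{GHN filtration} if, on every geometric fiber, each $f_j$ is the leading term filtration of the unstable sheaf $x_{j-1}$, and $x_q$ is semistable.
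\end{defn}

By taking preimages, such a sequence gives a filtration of $F$ indexed by $\mathbb Z^q$ with the lexicographic order. Our convention that leading term filtrations are primitive fixes the scaling of the weights, which is left free in \cite{GHZ}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $x$ be a family over a scheme $S$ of finite type. We claim that the GHN filtrations with given values $(\nu(f_1),\dots,\nu(f_q))$ are represented by a locally closed subscheme of $S$, and that these subschemes partition $S$. The definition is compatible with Galois descent, so we may assume that $G$ is split. We argue for all $(G,\rho)$ at once, by descending induction on the number of nonzero summands $V^i$, which is at most $r$.

By Theorem \ref{thm:strat}, $S$ is partitioned into the open semistable locus, where $q=0$, and locally closed subschemes $S_c$ with $c>0$. The subscheme $S_c$ represents the choices of $f_1$ with $\nu(f_1)=c$. On each connected component of $S_c$, the Levi sheaf is a $\rho_\lambda$-sheaf by Lemma \ref{lem:parabolic}. Since $\ell(f_1)\neq0$, some $F^i$ has at least two nonzero graded pieces. So $\rho_\lambda$ has more summands than $\rho$, and the induction hypothesis applies to the Levi sheaf. Taking the union over the components of $S_c$ proves the claim.

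These subschemes represent functors, so they define a locally closed stratification of $\cM$. A point with values in a field factors through exactly one stratum, and so it has exactly one GHN filtration.

Finally, let $G$ be split and let the base be connected. Applying Lemma \ref{lem:parabolic} repeatedly gives cocharacters $\lambda_1,\dots,\lambda_q$, each with values in the centralizer of the preceding ones. Over a common big open subset, it also gives a parabolic reduction of each successive Levi bundle. If $P$ is a parabolic subgroup with Levi quotient $L$, and $P'\subset P$ is the preimage of a parabolic subgroup $\bar P\subset L$, then $P/P'=L/\bar P$. Hence these reductions lift to a single parabolic reduction of the $G$-bundle, multi-weighted by $(\lambda_1,\dots,\lambda_q)$. It induces the GHN filtration, and its Levi sheaf is $x_q$, which is semistable.
\end{proof}

\end{document}
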